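\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal weighted exponents for non-smooth kernels]{Optimal weighted exponents for multilinear operators with non-smooth kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}
\keywords{Multilinear singular integrals, multiple weights, sparse operators, sharp exponents}

\begin{abstract}
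Let $T$ be a multilinear operator of weak type $(p_0,\dots,p_0)$ whose kernel is H\"older continuous in an $L^{p_0'}$ sense. Bui, Conde-Alonso, Duong and Hormozi bounded the weighted norms of $T$ by a power of $[\vec w]_{A_{\vec P/p_0}}$ and conjectured that this power is sharp. Under the same hypotheses we prove a finer bound, which involves the H\"older exponent of the kernel and one unweighted norm of $T$. When their power exceeds one, our bound lowers it for every operator whose unweighted norms grow like $(q-p_0)^{-\alpha}$ with $\alpha<1/p_0$. We show that the new power is optimal for all $\vec P$ and all such growth rates. The limiting case proves the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Muckenhoupt \cite{Mu} identified the weights $w$ for which the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$, and Buckley \cite{Bu} found the optimal power of $[w]_{A_p}$ in that estimate. For Calder\'on--Zygmund operators the corresponding power is $\max(1,\frac1{p-1})$, by the $A_2$ theorem of Hyt\"onen \cite{Hy1}. Lerner \cite{Le2} reproved this theorem by means of sparse operators, and his method was carried to the multilinear theory in \cite{DLP,LMS,CR}.

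Bui, Conde-Alonso, Duong and Hormozi \cite{BCDH} treated rougher kernels. Let $T$ be an $m$-linear operator, defined on bounded compactly supported functions on $\mathbb R^n$, such that
\[
T\vec f(x)=\int_{(\mathbb R^n)^m}K(x,\vec y)\prod_{i=1}^mf_i(y_i)\,d\vec y
\qquad\text{for a.e. }x\notin\bigcap_i\operatorname{supp}f_i .
\]
Their hypotheses, for some $p_0\ge1$ and $\delta>n/p_0$, are the following.
\begin{enumerate}
\item[\textbf{(H1)}] $T$ is bounded from $L^{p_0}\times\dots\times L^{p_0}$ to $L^{p_0/m,\infty}$.
\item[\textbf{(H2)}] For every ball $B$, all $x,x'\in\frac12B$ and all $j_1,\dots,j_m\ge0$ with $j_0=\max_i j_i\ge1$,
\[
\|K(x,\cdot)-K(x',\cdot)\|_{L^{p_0'}(S_{j_1}(B)\times\dots\times S_{j_m}(B))}
\le C\frac{|x-x'|^{m(\delta-n/p_0)}}{|B|^{m\delta/n}}2^{-m\delta j_0}.
\]
Here $S_0(B)=B$ and $S_j(B)=2^jB\setminus2^{j-1}B$ for $j\geq1$.
\end{enumerate}
Let $p_0<p_1,\dots,p_m<\infty$ and $1/p=\sum_i1/p_i$. We abbreviate $[\vec w]=[\vec w]_{A_{\vec P/p_0}}$ and write
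\[
\|T\|_{\vec w}=\|T\|_{L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)\to L^p(\nu_{\vec w})},\qquad
\|T\|_q=\|T\|_{L^q\times\dots\times L^q\to L^{q/m}}.
\]
The main result of \cite{BCDH}, Theorem C there, is
\begin{equation}\label{old}
\|T\|_{\vec w}\lesssim[\vec w]^{\max(1,\kappa)},\qquad \kappa=\max_{1\le i\le m}\frac{(p_i/p_0)'}{p}.
\end{equation}
Its sharpness was left as a conjecture.

Li \cite{Li} later obtained \eqref{old}, with the same exponent, under a weaker kernel condition of H\"ormander type. For $m=1$, more general frameworks appear in \cite{BFP,Le3}, and a mixed $A_p$--$A_\infty$ form of \eqref{old} follows from the work of Hyt\"onen and Li \cite{HL}. In the other direction, Luque, P\'erez and Rela \cite{LPR} and Frey and Nieraeth \cite{FN}, following \cite{FP}, derived \emph{lower} bounds for the exponent of a given operator from the growth of its unweighted norms. The growth of the weighted norms of an individual dyadic paraproduct was studied recently by Chung \cite{Ch}.

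We show that under (H1) and (H2) the unweighted norms also give \emph{upper} bounds which improve \eqref{old}, and we determine the size of the gain. It depends on the smoothness parameter $\delta$, which plays no role in \eqref{old}. Put
\begin{equation}\label{param}
\theta=\frac n{\delta p_0}\in(0,1),\qquad
b=\begin{cases}1/p,&m=1,\\ \max(1,1/p),&m\ge2,\end{cases}\qquad
\beta=\max(b,\theta\kappa).
\end{equation}
Since $\kappa>1/p$, we have $\beta<\kappa$ whenever $\kappa>1$.

We use the same sparse operators as \cite{BCDH}. For a fixed tuple $\vec f$ let
\[
\av f_{Q,p_0}=\Big(\frac1{|Q|}\int_Q|f|^{p_0}\Big)^{1/p_0},\qquad
a(Q)=\prod_{i=1}^m\av{f_i}_{Q,p_0},\qquad
\A_\Sp\vec f=\sum_{R\in\Sp}a(R)\chi_R .
\]
The new ingredient is a second packing condition, relative to $\vec f$. Given $q\ge p_0$, we call a finite family of cubes $\Sp$ \emph{$L$-thin} if, for all measurable $v_1,\dots,v_m:\mathbb R^n\to[0,\infty)$,
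\begin{equation}\label{thin}
\sum_{R\in\Sp}|R|\,a(R)^{q/m}\prod_{i=1}^m\big(\inf_Rv_i\big)^{1/m}
\le L^{q/m}\prod_{i=1}^m\Big(\int|f_i|^qv_i\Big)^{1/m}.
\end{equation}
For $L=\infty$ no condition is imposed. Our first result says that $T$ is dominated by a sparse operator in which large coefficients occur only on thin families.

\begin{ltheorem}\label{thA}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)}, let $p_0\le q\le2p_0$ and $0<p<\infty$, and let $\nu$ be a weight. Then
\[
\|T\vec f\|_{L^p(\nu)}\le C\sup\Big\|\sum_{j\ge0}2^{-j}\A_{\Sp_j}\vec f\Big\|_{L^p(\nu)},
\]
where the supremum is over all sequences of finite sparse families such that $\Sp_j$ is $C2^{j/(1-\theta)}\|T\|_q$-thin. The constant $C$ does not depend on $q$, $\nu$ or $\vec f$.
\end{ltheorem}

Thin families obey better weighted bounds than general sparse ones. In the next two theorems we assume that
\begin{equation}\label{tq}
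t\ge[\vec w],\qquad p_0\le q\le p_0\big(1+c\,t^{-p_0\kappa}\big),
\end{equation}
where $c>0$ is a small constant depending only on $n,m,p_0,\vec P$.

\begin{ltheorem}\label{thB}
Assume \eqref{tq}. If $\Sp$ is sparse and $L$-thin, then
\[
\|\A_\Sp\vec f\|_{L^p(\nu_{\vec w})}\lesssim\Big(t+t^b\min(L,t^\kappa)^{1-b/\kappa}\Big)\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}.
\]
\end{ltheorem}

Together they give our main result.

\begin{ltheorem}\label{thC}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)}, assume \eqref{tq}, and put $\Gamma=\min(t^\kappa,1+\|T\|_q)$. If $b\ne\theta\kappa$, then
\begin{equation}\label{new}
\|T\|_{\vec w}\lesssim t+t^\beta\,\Gamma^{1-\beta/\kappa}.
\end{equation}
If $b=\theta\kappa$, the same holds with the last term multiplied by $\log^{\max(1,1/p)}(et^\kappa/\Gamma)$.
\end{ltheorem}

The hypotheses are those of \eqref{old}, and the worst case $\Gamma=t^\kappa$ is \eqref{old} itself. Suppose now that, for some $0\le\tau\le1$,
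\begin{equation}\label{growth}
\|T\|_q\lesssim(q-p_0)^{-\tau/p_0},\qquad p_0<q\le2p_0 .
\end{equation}
Taking the largest $q$ in \eqref{tq} gives $\Gamma\lesssim t^{\tau\kappa}$. Hence
\begin{equation}\label{gamma}
\|T\|_{\vec w}\lesssim[\vec w]^{\gamma(\tau)},\qquad
\gamma(\tau)=\max\big(1,\ \tau\kappa+(1-\tau)\beta\big),
\end{equation}
with a logarithmic factor if $b=\theta\kappa$ and $\tau<1$. This is a power gain over \eqref{old} whenever $\kappa>1$ and $\tau<1$. For example, if (H1) holds with strong type in place of weak type, we may take $q=p_0$, and the exponent $\max(1,\kappa)$ drops to
\[
\gamma(0)=\max\Big(1,\ \frac1p,\ \frac n{\delta p_0}\,\kappa\Big).
\]

These exponents cannot be lowered. We prove this when the H\"older exponent
\[
\eps=m(\delta-n/p_0)
\]
is at most $1$. The case $\eps>1$ is degenerate, since (H2) then makes $K$ locally constant in $x$ off the diagonal.

\begin{ltheorem}\label{thD}
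Let $m,n,p_0,\vec P$ be arbitrary and let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] For all $t\ge1$ and $1\le\Gamma\le t^\kappa$ there are $T$ and $\vec w$ such that \textup{(H1)} and \textup{(H2)} hold and
\[
[\vec w]\lesssim t,\qquad \sup_{p_0\le q\le2p_0}\|T\|_q\lesssim\Gamma,\qquad
\|T\|_{\vec w}\gtrsim t+t^\beta\Gamma^{1-\beta/\kappa}.
\]
All constants, including those in \textup{(H1)} and \textup{(H2)}, are independent of $t$ and $\Gamma$.
\item[(b)] For each $\tau\in[0,1]$ there is an operator satisfying \textup{(H1)}, \textup{(H2)} and \eqref{growth} for which the bound $\|T\|_{\vec w}\lesssim[\vec w]^\gamma$ fails for every $\gamma<\gamma(\tau)$.
\end{enumerate}
\end{ltheorem}

The case $\tau=1$ proves the conjecture of \cite{BCDH} that \eqref{old} is sharp for the class defined by (H1) and (H2). We do not know whether the logarithm in Theorem \ref{thC} is needed when $b=\theta\kappa$.

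Section \ref{s2} collects background on weights and local oscillations. Theorem \ref{thA} is proved in Section \ref{s3}, Theorems \ref{thB} and \ref{thC} in Section \ref{s4}, and Theorem \ref{thD} in Section \ref{s5}. Section \ref{s6} gives some applications.

From now on we write $r=p_0$ and order the variables so that $p_1=\min_{1\le i\le m}p_i$. Implicit constants may depend on $n,m,r,\delta,\vec P$ and on the constants in the hypotheses on $T$, but not on $q$, $t$, the weights or the functions.

\section{Preliminaries}\label{s2}

\subsection{Multiple weights}
A weight is a measurable function which is positive and finite almost everywhere. As in \cite{LOPTT}, the components of $\vec w$ need not be locally integrable. We write $\av\sigma_Q=\sigma(Q)/|Q|$ and set
\[
\rho_0=\frac1p,\quad\sigma_0=\nu=\nu_{\vec w}=\prod_{i=1}^m w_i^{p/p_i},\qquad
\rho_i=\frac1r-\frac1{p_i},\quad\sigma_i=w_i^{-1/(p_i\rho_i)}\quad(1\le i\le m).
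\]
Then
\begin{equation}\label{rho}
\sum_{i=0}^m\rho_i=\frac mr,\qquad\prod_{i=0}^m\sigma_i^{\rho_i}=1,\qquad
[\vec w]^{1/p}=\sup_Q\prod_{i=0}^m\av{\sigma_i}_Q^{\rho_i}\ge1,
\end{equation}
the last equality being the definition of the $A_{\vec P/p_0}$ constant. We also record that
\begin{equation}\label{kappa}
\kappa=\frac1{pr\rho_1},\qquad\kappa-\frac1p=\frac{\kappa r}{p_1}=\frac1{pp_1\rho_1},\qquad
1-\theta=\frac\eps{m\delta}=\frac\eps{\eps+mn/r}.
\end{equation}
Let $\tilde\rho_i$ and $\tilde\sigma_i$, $1\le i\le m$, be defined like $\rho_i$ and $\sigma_i$ with $q$ in place of $r$, and let
\[
W_Q=\av\nu_Q^{1/p}\prod_{i=1}^m\av{\tilde\sigma_i}_Q^{\tilde\rho_i}\ge1 .
\]

Let $[\sigma]_{A_\infty}=\sup_Q\sigma(Q)^{-1}\int_QM(\sigma\chi_Q)$. We use two facts from \cite{HP}: $[\sigma]_{A_\infty}\le C_n[\sigma]_{A_\xi}$ for $1<\xi<\infty$, and
\[
\av{\sigma^{1+\eta}}_Q^{1/(1+\eta)}\le2\av\sigma_Q\qquad\text{for }0\le\eta\le c_n/[\sigma]_{A_\infty}.
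\]

\begin{lemma}\label{open}
There is $c_1>0$ such that $W_Q\lesssim[\vec w]^{1/p}$ for all $Q$ whenever $N\ge\max_{i\ge1}[\sigma_i]_{A_\infty}$ and $r\le q\le r(1+c_1/N)$. This applies under \eqref{tq} if $c$ is small. Moreover $[\nu]_{A_\infty}\lesssim[\vec w]$.
\end{lemma}

\begin{proof}
Take $c_1$ so small that $q\le\min(2r,\frac12(r+p_1))$. We have $\tilde\sigma_i=\sigma_i^{\rho_i/\tilde\rho_i}$ and $\rho_i/\tilde\rho_i=1+O(c_1/N)$. After decreasing $c_1$, the reverse H\"older inequality gives $\av{\tilde\sigma_i}_Q^{\tilde\rho_i}\le(2\av{\sigma_i}_Q)^{\rho_i}$, which proves the first claim.

By \eqref{rho} and H\"older's inequality, $[\sigma_i]_{A_{m/(r\rho_i)}}\le[\vec w]^{1/(p\rho_i)}$ for $0\le i\le m$. Thus $[\nu]_{A_\infty}\lesssim[\vec w]$, and $[\sigma_i]_{A_\infty}\lesssim t^{r\kappa}$ for $i\ge1$.
\end{proof}

\subsection{Sparse families and local oscillations}
A family $\Sp$ of cubes from one dyadic grid is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\Sp$, with $|Q|\le2|E_Q|$. For such a family and any cube $R$,
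\begin{equation}\label{pack}
\sum_{Q\in\Sp,\,Q\subset R}|Q|\le2|R|,\qquad
\sum_{Q\in\Sp,\,Q\subset R}\sigma(Q)\le2[\sigma]_{A_\infty}\sigma(R).
\end{equation}
The dyadic maximal operator relative to a locally finite measure $\mu$ has norm at most $\xi'$ on $L^\xi(\mu)$, $1<\xi<\infty$. By duality and H\"older's inequality, if $\mu(Q)\le D\mu(E_Q)$ for all $Q\in\Sp$, then
\begin{equation}\label{sum}
\Big\|\sum_{Q\in\Sp}z_Q\chi_Q\Big\|_{L^\xi(\mu)}\le\xi D^{1/\xi'}\Big(\sum_{Q\in\Sp}|z_Q|^\xi\mu(Q)\Big)^{1/\xi}.
\end{equation}
We also use the standard $3^n$ dyadic grids with the property that every ball lies in a cube of comparable size from one of them.

For a real function $F$, let $m_F(Q)$ be a median of $F$ on $Q$ and let $\omega(F;Q)=\inf_{z}((F-z)\chi_Q)^*(2^{-n-2}|Q|)$. The following is Lerner's formula \cite{Le1} in the form of \cite[Theorem 2.3]{Hy2}.

\begin{theorem}\label{lerner}
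For every real measurable $F$ and every cube $Q_0$ there is a sparse family $\mathcal Q$ of dyadic subcubes of $Q_0$ such that $|F-m_F(Q_0)|\le2\sum_{Q\in\mathcal Q}\omega(F;Q)\chi_Q$ a.e.\ on $Q_0$.
\end{theorem}

It is more convenient to work with
\[
\Omega_Q(F)=\Big(\frac1{|Q|^2}\int_Q\int_Q|F(x)-F(x')|^s\,dx\,dx'\Big)^{1/s},\qquad s=\frac1{2m}.
\]
The quantity $\Omega_Q(F)^s$ is subadditive in $F$, and $\omega(F;Q)\lesssim\Omega_Q(F)$ by Chebyshev's inequality. Put $u=q/m$, where $r\le q\le2r$. Since $u/s\ge2$, every sparse family $\mathcal Q$ satisfies
\begin{equation}\label{oscsum}
\sum_{Q\in\mathcal Q}|Q|\,\Omega_Q(F)^u\lesssim\int M(|F|^s)^{u/s}\lesssim\int|F|^u .
\end{equation}

\section{Proof of Theorem \ref{thA}}\label{s3}

Fix $\vec f$ and write $\Omega_Q=\Omega_Q(T\vec f)$. By (H1), the medians of the real and imaginary parts of $T\vec f$ on $Q_0$ tend to $0$ as $Q_0$ exhausts $\mathbb R^n$. By Theorem \ref{lerner}, Fatou's lemma and monotone convergence, it suffices to estimate the $L^p(\nu)$ norm of $\sum_{Q\in\mathcal Q}\Omega_Q\chi_Q$, where $\mathcal Q$ is a finite sparse family and every $\Omega_Q$ is positive.

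\medskip
\noindent\textbf{Step 1. Localization of the oscillations.}
Fix $Q\in\mathcal Q$. For $k\ge0$ let $B_k$ be the open ball concentric with $Q$ of radius $2^{k+1}\diam Q$, and put $\alpha_k=2^{-k\eps}a(B_k)$. For $l\ge1$ and $x,x'\in Q$, condition (H2) for the ball $B_{l-1}$ with $j_i\in\{0,1\}$ gives
\[
\|K(x,\cdot)-K(x',\cdot)\|_{L^{r'}(B_l^m\setminus B_{l-1}^m)}\lesssim2^{-l\eps}|B_l|^{-m/r}.
\]
Suppose that $|g_i|\le|f_i|$ everywhere and $g_i=f_i$ on $B_k$, for all $i$. Then $T\vec f-T\vec g$ is a sum of $m$ terms, each with one entry vanishing on $B_k$, so it is given on $Q$ by the kernel. The function $\prod_if_i(y_i)-\prod_ig_i(y_i)$ vanishes on $B_k^m$, so H\"older's inequality yields
\[
\Omega_Q(T\vec f-T\vec g)\le C_1\sum_{l>k}\alpha_l .
\]
For $g_i=f_i\chi_{B_0}$, (H1) and Kolmogorov's inequality give $\Omega_Q(T\vec g)\lesssim\alpha_0$. Hence $\Omega_Q\lesssim\sum_{l\ge0}\alpha_l<\infty$.

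Let $k(Q)$ be the least $k\ge0$ with $C_1\sum_{l>k}\alpha_l\le2^{-1/s}\Omega_Q$, and put $B(Q)=B_{k(Q)}$. Then
\begin{equation}\label{local}
\Omega_Q^s\le2\,\Omega_Q(T\vec g)^s\qquad\text{if }|g_i|\le|f_i|\text{ and }g_i=f_i\text{ on }B(Q)\text{ for all }i.
\end{equation}
Moreover
\begin{equation}\label{tail}
\Omega_Q\approx\sum_{k\ge k(Q)}\alpha_k .
\end{equation}
Here $\lesssim$ follows from the minimality of $k(Q)$, or from the preceding paragraph if $k(Q)=0$. The reverse inequality follows from the definition of $k(Q)$ and $\alpha_k\lesssim\alpha_{k+1}$.

\medskip
\noindent\textbf{Step 2. Inserting weights in the unweighted bound.}
We claim that for all $v_i\ge0$,
\begin{equation}\label{FS}
\sum_{Q\in\mathcal Q}|Q|\,\Omega_Q^u\prod_{i=1}^m\big(\inf_{B(Q)}v_i\big)^{1/m}
\lesssim\|T\|_q^u\prod_{i=1}^m\Big(\int|f_i|^qv_i\Big)^{1/m}.
\end{equation}
Discard the cubes for which one of the infima vanishes, and choose integers $j_i(Q)$ with $2^{j_i(Q)}\le\inf_{B(Q)}v_i<2^{j_i(Q)+1}$. We may replace $v_i$ by the smaller function $\max_Q2^{j_i(Q)}\chi_{B(Q)}$, which takes finitely many values. With independent random signs $\xi_{i,j}$, set
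\[
f_i^j=f_i\chi_{\{v_i=2^j\}},\qquad h_i=\sum_j\xi_{i,j}2^{j/q}f_i^j .
\]
Then $\|h_i\|_q^q=\int|f_i|^qv_i$ for every choice of signs.

Fix $j_1,\dots,j_m$, and let $h_i'$ be obtained from $h_i$ by reversing $\xi_{i,j_i}$. Then $h_i-h_i'=\pm2\cdot2^{j_i/q}f_i^{j_i}$. Expanding $T(h_1-h_1',\dots,h_m-h_m')$ produces $2^m$ terms, each distributed like $\pm T\vec h$. Therefore
\[
\Omega_Q\big(T(f_1^{j_1},\dots,f_m^{j_m})\big)^s\le2^m\,2^{-s(j_1+\dots+j_m)/q}\,\mathbb E\,\Omega_Q(T\vec h)^s .
\]
The functions $g_i=\sum_{j\ge j_i(Q)}f_i^j$ are admissible in \eqref{local}. Sum the last inequality over $j_i\ge j_i(Q)$, raise to the power $u/s$, and apply Jensen's inequality. This gives
\[
2^{(j_1(Q)+\dots+j_m(Q))/m}\,\Omega_Q^u\lesssim\mathbb E\,\Omega_Q(T\vec h)^u .
\]
By \eqref{oscsum}, the left side of \eqref{FS} is thus at most $C\,\mathbb E\int|T\vec h|^u$, and \eqref{FS} follows.

\medskip
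\noindent\textbf{Step 3. Construction of the sparse family.}
For $k\ge k(Q)$ choose a cube $P_{Q,k}\supset B_k$ from one of the $3^n$ grids, with $\ell(P_{Q,k})\approx2^k\ell(Q)$. Put $d_{Q,k}=2^{-k\eps}a(P_{Q,k})$. Every cube containing $B(Q)$ lies in a ball $B_k$ of comparable size with $k\ge k(Q)$. So \eqref{tail} gives
\begin{equation}\label{d}
\sum_{k\ge k(Q)}d_{Q,k}\approx\Omega_Q,\qquad
\Big(\frac{\ell(Q)}{\ell(R)}\Big)^\eps a(R)\lesssim\Omega_Q\quad\text{for every cube }R\supset B(Q).
\end{equation}
It therefore suffices to estimate $\sum d_{Q,k}\chi_Q$ over a finite set of pairs $(Q,k)$ for which $d_{Q,k}>0$ and all the $P_{Q,k}$ lie in one grid. All sums below run over these pairs, and $\mathcal P$ denotes the finite set of their cubes $P_{Q,k}$.

We use a recursive stopping argument, as in \cite{La,Le3}, but we take the stopping level as small as possible at each cube. For $R\in\mathcal P$, call a cube $P'\in\mathcal P$ with $P'\subset R$ \emph{heavy} if $a(P')>(4m)^ma(R)$. A heavy cube satisfies $\av{f_i}_{P',r}^r>4m\av{f_i}_{R,r}^r$ for some $i$, so the heavy cubes cover a set of measure at most $|R|/4$. Let $\T(R)$ consist of the cubes $P\in\mathcal P$, $P\subset R$, which are contained in no heavy cube. Summing a geometric series, for every $Q\in\mathcal Q$ and every cube $P$ we get
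\begin{equation}\label{geo}
\sum_{k:\ P\subset P_{Q,k}\in\T(R)}d_{Q,k}\lesssim\Big(\frac{\ell(Q)}{\ell(P)}\Big)^\eps a(R).
\end{equation}

For $P\in\T(R)$ and $\lambda\ge0$ put
\[
G_P=\sum_{P\subset P_{Q,k}\subset R}d_{Q,k}\chi_Q,\qquad
V(\lambda)=\bigcup\Big\{P\in\T(R):\sup_PG_P>\lambda a(R)\Big\}.
\]
Let $c_R$ be the least $\lambda$ with $|V(\lambda)|\le|R|/4$. It exists because $\mathcal P$ is finite, and it is positive because $V(0)=R$. The \emph{children} of $R$ are the maximal cubes among the heavy cubes and the cubes defining $V(c_R)$. They cover at most half of $R$.

Let $\Sp$ consist of the maximal cubes of $\mathcal P$, their children, the children of these, and so on. Then $\Sp$ is sparse, and
\begin{equation}\label{dom}
\sum d_{Q,k}\chi_Q\le\sum_{R\in\Sp}\lambda_R\chi_R,\qquad\lambda_R=c_R\,a(R).
\end{equation}
To see this, assign each pair to the smallest $R\in\Sp$ containing $P_{Q,k}$. Fix $x$ and $R$, and among the pairs assigned to $R$ with $x\in Q$ let $P$ be the smallest $P_{Q,k}$. As $P$ lies in no child of $R$, these pairs contribute at most $G_P(x)\le\lambda_R$.

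\medskip
\noindent\textbf{Step 4. The size of the coefficients.}
Let $\T^*(R)$ consist of the cubes of $\T(R)$ which are not strictly contained in a child of $R$, and put
\[
d_Q^R=\sum_{k:\ P_{Q,k}\in\T^*(R)}d_{Q,k},\qquad G^R=\sum_Qd_Q^R\chi_Q .
\]
A cube belongs to $\T^*(R)$ for at most two $R\in\Sp$, so \eqref{d} gives
\begin{equation}\label{two}
\sum_{R\in\Sp}d_Q^R\lesssim\Omega_Q .
\end{equation}

Let $P$ be maximal among the cubes defining $V(c_R/2)$. If $P$ were strictly contained in a child, that child would belong to $\T(R)$ and hence be one of the cubes defining $V(c_R)$, contrary to maximality. So $P\in\T^*(R)$ and $G_P\le G^R$.

Choose $x\in P$ with $G_P(x)>\lambda_R/2$, and let $\eta=c_2\min(1,c_R)^{1/\eps}$. By \eqref{geo}, the cubes $Q\ni x$ with $\ell(Q)<\eta\ell(P)$ contribute at most $C\eta^\eps a(R)$ to $G_P(x)$. This is at most $\lambda_R/4$ if $c_2\in(0,1)$ is small. The other contributing cubes are nested, so $G^R>\lambda_R/4$ on the smallest of them. That cube contains $x$ and has side at least $\eta\ell(P)$, so its intersection with $3P$ has measure at least $\eta^n|P|$. Consequently
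\[
M\chi_{\{G^R>\lambda_R/4\}}\ge(\eta/3)^n\quad\text{on }V(c_R/2).
\]
Since $|V(c_R/2)|>|R|/4$, the weak type of $M$ gives
\begin{equation}\label{level}
\min(1,c_R)^{n/\eps}|R|\lesssim\big|\{G^R>\lambda_R/4\}\big| .
\end{equation}

By \eqref{geo} with $P=Q$ and by \eqref{pack}, $\int G^R\lesssim a(R)|R|$. The right side of \eqref{level} is therefore $O(|R|/c_R)$, and so $c_R\le C_2$ for a constant $C_2$. Define
\[
\Sp_j=\{R\in\Sp:2^{-j-1}C_2<c_R\le2^{-j}C_2\},\qquad j\ge0 .
\]
The right side of \eqref{dom} is at most $C_2\sum_j2^{-j}\A_{\Sp_j}\vec f$.

\medskip
\noindent\textbf{Step 5. The families $\Sp_j$ are thin.}
Where $G^R>\lambda_R/4$ we have $\sum_Q\min(1,d_Q^R/\lambda_R)\chi_Q>1/4$. Hence \eqref{level}, Chebyshev's inequality and \eqref{sum} give, for $R\in\Sp_j$,
\begin{equation}\label{mass}
2^{-j(u+n/\eps)}|R|\,a(R)^u\lesssim\sum_Q|Q|\,Z_Q^R,\qquad
Z_Q^R=\lambda_R^u\min\Big(1,\frac{d_Q^R}{\lambda_R}\Big)^{u+1}.
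\end{equation}
We claim that
\begin{equation}\label{Z}
\sum_{R\in\Sp_j}Z_Q^R\lesssim\Omega_Q^u\qquad\text{for every }Q\in\mathcal Q .
\end{equation}
If $\lambda_R\ge\Omega_Q$, then $Z_Q^R\le(d_Q^R)^{u+1}/\Omega_Q$, and these terms are controlled by \eqref{two}.

Next fix an integer $h\ge0$. Let $R_1\subsetneq R_2\subsetneq\cdots$ be the cubes of $\Sp_j$ with $d_Q^R>0$ and $2^{-h-1}\Omega_Q\le\lambda_R<2^{-h}\Omega_Q$. They contain $B(Q)$, and the numbers $a(R_l)$ agree up to a factor $4$. For $l\ge2$, any $P_{Q,k}\in\T^*(R_l)$ contains the child of $R_l$ which contains $R_{l-1}$. By \eqref{geo} and \eqref{d},
\[
d_Q^{R_l}\lesssim\Big(\frac{\ell(Q)}{\ell(R_{l-1})}\Big)^\eps a(R_l)
\lesssim2^{-l\eps}\Big(\frac{\ell(Q)}{\ell(R_1)}\Big)^\eps a(R_1)\lesssim2^{-l\eps}\Omega_Q .
\]
It follows that
\[
\sum_lZ_Q^{R_l}\lesssim2^{-hu}\Omega_Q^u\sum_{l\ge1}\min(1,2^{h-l\eps})\lesssim(1+h)2^{-hu}\Omega_Q^u .
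\]
Summing over $h$ proves \eqref{Z}.

Finally, multiply \eqref{mass} by $\prod_i(\inf_Rv_i)^{1/m}$ and sum over $R\in\Sp_j$. Since $Z_Q^R>0$ implies $B(Q)\subset R$, \eqref{Z} and \eqref{FS} show that $\Sp_j$ is $C2^{j(1+n/(u\eps))}\|T\|_q$-thin. By \eqref{kappa} and $u\ge r/m$, we have $1+n/(u\eps)\le1/(1-\theta)$. Theorem \ref{thA} follows. \qed

\section{Proofs of Theorems \ref{thB} and \ref{thC}}\label{s4}

In this section $q$ is as in Lemma \ref{open}, $\Sp$ is a finite sparse family on which $a(R)>0$, and $\|f_i\|_{L^{p_i}(w_i)}=1$ for all $i$. Put
\[
F_i=|f_i|\tilde\sigma_i^{-1/q},\qquad
\phi_{i,R}=\av{f_i}_{R,r}\av{\tilde\sigma_i}_R^{-1/q},\qquad
\phi_i^*=\max_{R\in\Sp}\phi_{i,R}\chi_R,\qquad
x_{i,R}=\phi_{i,R}^{p_i}\tilde\sigma_i(R).
\]
Then $\|F_i\|_{L^{p_i}(\tilde\sigma_i)}=1$, and $\phi_{i,R}^q$ is at most the $\tilde\sigma_i$-average of $F_i^q$ over $R$. The dyadic maximal theorem and a direct computation give
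\begin{equation}\label{basic}
\|\phi_i^*\|_{L^{p_i}(\tilde\sigma_i)}\lesssim1,\qquad
a(R)\nu(R)^{1/p}=W_R\prod_{i=1}^mx_{i,R}^{1/p_i}.
\end{equation}

The first lemma converts thinness into a weighted estimate.

\begin{lemma}\label{L1}
If $\Sp$ is $L$-thin, then $\big(\sum_{R\in\Sp}a(R)^p\nu(R)\big)^{1/p}\lesssim[\vec w]^{1/p}L^{q/p_1}$.
\end{lemma}

\begin{proof}
Let $X=\sum_R\prod_ix_{i,R}^{p/p_i}$ and $y_R=X^{-1}\prod_ix_{i,R}^{p/p_i}$, so that $\sum_Ry_R=1$. By \eqref{basic} and Lemma \ref{open}, we must show that $X^{1/p}\lesssim L^{q/p_1}$. Put
\[
z_{i,R}=\max(x_{i,R},y_R),\qquad
H_i=\max_{R\in\Sp}\Big(\frac{z_{i,R}}{\tilde\sigma_i(R)}\Big)^{1/p_i}\chi_R,\qquad v_i=H_i^{p_i-q}.
\]
Since $H_i^{p_i}\le(\phi_i^*)^{p_i}+\sum_Ry_R\chi_R/\tilde\sigma_i(R)$, we have $\int H_i^{p_i}\tilde\sigma_i\lesssim1$. H\"older's inequality gives
\[
\int|f_i|^qv_i=\int F_i^qH_i^{p_i-q}\tilde\sigma_i\lesssim1 .
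\]
On the other hand, since $q\le p_1\le p_i$,
\[
|R|\av{f_i}_{R,r}^q\inf_Rv_i\ge x_{i,R}^{q/p_i}z_{i,R}^{1-q/p_i}\ge x_{i,R}^{p_1/p_i}y_R^{1-p_1/p_i}.
\]
The geometric mean over $i$ of the right side is $X^{p_1/(pm)}y_R$. So \eqref{thin} gives $X^{p_1/(pm)}\lesssim L^{q/m}$.
\end{proof}

The second lemma does not use thinness. It refines the argument of \cite[Theorem 3.2]{LMS} and \cite[Theorem B]{BCDH}.

\begin{lemma}\label{L2}
For $j\ge0$ let $\Sp^{(j)}=\{R\in\Sp:2^j\le\nu(R)/\nu(E_R)<2^{j+1}\}$. Then
\[
\Big(\sum_{R\in\Sp^{(j)}}a(R)^p\nu(R)\Big)^{1/p}\lesssim[\vec w]^\kappa\,2^{-j(\kappa-1/p)}.
\]
\end{lemma}

\begin{proof}
Use \eqref{basic} with $q=r$, so that $\tilde\sigma_i=\sigma_i$. For $R\in\Sp^{(j)}$ let $n_i=\sigma_i(R)/\sigma_i(E_R)\ge1$, $0\le i\le m$. By \eqref{rho} and H\"older's inequality, $|E_R|^{m/r}\le\prod_{i=0}^m\sigma_i(E_R)^{\rho_i}$. Hence $\prod_{i=0}^mn_i^{\rho_i}\lesssim[\vec w]^{1/p}$. As $p_i\rho_i\ge p_1\rho_1$ for $i\ge1$, \eqref{kappa} gives
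\[
\prod_{i=1}^mn_i^{1/p_i}\le\Big(\prod_{i=1}^mn_i^{\rho_i}\Big)^{1/(p_1\rho_1)}\lesssim\big(2^{-j}[\vec w]\big)^{\kappa-1/p}.
\]
Also $x_{i,R}\le n_i\int_{E_R}(\phi_i^*)^{p_i}\sigma_i$. Insert these bounds in \eqref{basic} and sum over $R$, using H\"older's inequality and the disjointness of the sets $E_R$.
\end{proof}

For $m=1$ there is a further gain. We obtain it by freezing the $A_p$ product, as in \cite{LPRe}, and using parallel stopping cubes, as in \cite{Hy2}.

\begin{lemma}\label{L3}
If $m=1$ and $\Sp$ is $L$-thin, then $\|\A_\Sp f\|_{L^p(w)}\lesssim[w]^{1/p}\big([w]_{A_\infty}^{1/p'}+L^{q/p}\big)$.
\end{lemma}

\begin{proof}
Here $p>1$ and $\nu=w$, and we drop the index $i$. Let $g\ge0$ have norm one in $L^{p'}(w)$ and put $\psi_R=w(R)^{-1}\int_Rgw$. Then
\begin{equation}\label{form}
\int(\A_\Sp f)gw=\sum_{R\in\Sp}W_R\,\phi_R\psi_R\,\tilde\sigma(R)^{1/p}w(R)^{1/p'}.
\end{equation}
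By Lemma \ref{open}, it suffices to treat a subfamily on which $2^h\le W_R<2^{h+1}$, and to bound its contribution by $C2^h([w]_{A_\infty}^{1/p'}+L^{q/p})$. We denote this subfamily again by $\Sp$.

Fix $\zeta>0$, depending only on $p$ and $r$, such that $e_1=1/p-\zeta\tilde\rho$ and $e_2=1/p'-\zeta/p$ are positive. Then $e_1+e_2=1-\zeta/q<1$ and
\[
\tilde\sigma(R)^{1/p}w(R)^{1/p'}=W_R^\zeta\av{\tilde\sigma}_R^{e_1}\av w_R^{e_2}|R| .
\]
Sparseness and the inequalities of H\"older and Kolmogorov give, for $R_0\in\Sp$,
\begin{equation}\label{kolm}
\sum_{R\in\Sp,\,R\subset R_0}\tilde\sigma(R)^{1/p}w(R)^{1/p'}
\lesssim2^{h\zeta}\int_{R_0}M(\tilde\sigma\chi_{R_0})^{e_1}M(w\chi_{R_0})^{e_2}
\lesssim\tilde\sigma(R_0)^{1/p}w(R_0)^{1/p'}.
\end{equation}

Let $\mathcal F$ consist of the maximal cubes of $\Sp$ and, recursively for each $F\in\mathcal F$, the maximal $R\in\Sp$ with $R\subset F$ and $\phi_R>2\phi_F$. Define $\mathcal G$ in the same way from $\psi$. The selected values grow geometrically along chains, so the maximal theorem gives
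\begin{equation}\label{princ}
\sum_{F\in\mathcal F}\phi_F^p\tilde\sigma(F)\lesssim1,\qquad\sum_{G\in\mathcal G}\psi_G^{p'}w(G)\lesssim1 .
\end{equation}
Let $F(R)$ and $G(R)$ be the smallest cubes of $\mathcal F$ and $\mathcal G$ containing $R$. For $F\in\mathcal F$, $G\in\mathcal G$ and an integer $d\ge0$, consider the cubes $R$ with
\[
F(R)=F,\qquad G(R)=G,\qquad2^{-d}\phi_F<\phi_R\le2^{1-d}\phi_F .
\]
Let $V=V_{F,G,d}\subset F\cap G$ be their union. We keep only the triples with $V\neq\emptyset$. Applying \eqref{kolm} to the maximal cubes of this class, and then H\"older's inequality, we see that the class contributes to \eqref{form} at most
\[
C2^h\cdot2^{-d}\phi_F\,\tilde\sigma(V)^{1/p}\cdot\psi_G\,w(V)^{1/p'}.
\]

Fix $d$. If $G\subset F$, then $F=F(G)$, so over these pairs $\sum\psi_G^{p'}w(V)\lesssim1$ by \eqref{princ}. Since $\phi_R^q\tilde\sigma(R)=|R|a(R)^q$, condition \eqref{thin} with $v=(\phi^*)^{p-q}$ gives
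\[
\sum_{F,G}(2^{-d}\phi_F)^p\tilde\sigma(V)\le2^{-d(p-q)}\sum_{R\in\Sp}\phi_R^q\,\phi_{F(R)}^{p-q}\,\tilde\sigma(R)\lesssim2^{-d(p-q)}L^q .
\]
If $F\subsetneq G$, then $G=G(F)$. Over these pairs, \eqref{princ} and \eqref{pack} give
\[
\sum(2^{-d}\phi_F)^p\tilde\sigma(V)\lesssim2^{-dp},\qquad
\sum\psi_G^{p'}w(V)\le\sum_G\psi_G^{p'}\sum_{F\subset G}w(F)\lesssim[w]_{A_\infty}.
\]
Apply H\"older's inequality in each case and sum over $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By \cite[Theorem B]{BCDH}, $\|\A_\Sp\vec f\|_{L^p(\nu)}\lesssim[\vec w]$ when $\kappa\le1$. So let $\kappa>1$ and put $\Lambda=\min(1,L/t^\kappa)$. If $L\le t^\kappa$, then $L^{q-r}\lesssim1$ by \eqref{tq}, and so $t^{1/p}L^{q/p_1}\lesssim t^\kappa\Lambda^{r/p_1}$ by \eqref{kappa}. Use Lemma \ref{L1} in this case and Lemma \ref{L2} otherwise. Either way,
\begin{equation}\label{ellp}
\Big(\sum_{R\in\Sp}a(R)^p\nu(R)\Big)^{1/p}\lesssim t^\kappa\Lambda^{r/p_1},\qquad \frac r{p_1}=1-\frac1{p\kappa}.
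\end{equation}
If $p\le1$, the left side dominates $\|\A_\Sp\vec f\|_{L^p(\nu)}$, and the theorem follows with $b=1/p$.

If $p>1$, apply \eqref{sum} to each $\Sp^{(j)}$ with $\mu=\nu$. Then \eqref{ellp} and Lemma \ref{L2} give
\[
\|\A_\Sp\vec f\|_{L^p(\nu)}\lesssim t^\kappa\sum_{j\ge0}2^{j/p'}\min(\Lambda,2^{-j\kappa})^{1-1/(p\kappa)}\lesssim t^\kappa\Lambda^{1-1/\kappa}.
\]
Indeed, the terms increase geometrically until $2^{-j\kappa}\approx\Lambda$ and equal $2^{j(1-\kappa)}$ afterwards. This settles $m\ge2$, and also $m=1$ when $L>t^\kappa$. If $m=1$ and $L\le t^\kappa$, Lemmas \ref{L3} and \ref{open} give the required bound $t+t^\kappa\Lambda^{1-1/(p\kappa)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
For $\kappa\le1$ the claim follows from \eqref{old}. Let $\kappa>1$, $\Lambda=\Gamma/t^\kappa$ and $\bar p=\min(1,p)$. Theorems \ref{thA} and \ref{thB} give
\[
\|T\|_{\vec w}\lesssim t+t^\kappa\Big(\sum_{j\ge0}\Big[2^{-j}\min\big(1,2^{j/(1-\theta)}\Lambda\big)^{1-b/\kappa}\Big]^{\bar p}\Big)^{1/\bar p}.
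\]
The terms with $2^{-j}<\Lambda^{1-\theta}$ contribute $O(\Lambda^{1-\theta})$ to the last factor. The other $O(\log(e/\Lambda))$ terms form a geometric progression. If $b>\theta\kappa$ it decreases and contributes $O(\Lambda^{1-b/\kappa})$. If $b<\theta\kappa$ it increases and contributes $O(\Lambda^{1-\theta})$. If $b=\theta\kappa$ each bracket equals $\Lambda^{1-\theta}$, which accounts for the logarithm. Since $t^\kappa\Lambda^{1-\beta/\kappa}=t^\beta\Gamma^{1-\beta/\kappa}$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thD}}\label{s5}

\subsection{Model operators}
Fix a unit vector $\mathbf e$ and the disjoint balls $Y_k=B(2^k\mathbf e,2^{k-3})$, $k\ge0$. Let $\varphi$ be a Lipschitz function with $\chi_{B(0,2)}\le\varphi\le\chi_{B(0,4)}$. We use bumps of one of two types:
\[
\text{(I)}\quad\varphi_k(x)=\varphi(2^{-k}x),\qquad\qquad
\text{(II)}\quad\varphi_k(x)=\varrho^\eps\varphi\Big(\frac{x-2^k\mathbf e}{2^{k-5}\varrho}\Big),\quad0<\varrho\le1 .
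\]
For type (I) we set $\varrho=1$. A bump of type (II) vanishes outside $Y_k$. Since $\eps\le1$, both types satisfy $|\varphi_k(x)-\varphi_k(x')|\lesssim(2^{-k}|x-x'|)^\eps$.

Divide $\{1,\dots,I\}$ into blocks of $J$ consecutive integers. Let $D_k\subset B(0,2^{k+1})$ be balls which coincide within a block and are disjoint for different blocks, with $|D_k|\lesssim2^{(k-d)n}$ for some $d\ge0$. Put $D_{1,k}=D_k$, and $D_{i,k}=Y_k$ for $i\ge2$. Given weights $\sigma_1,\dots,\sigma_m$, which determine $w_i=\sigma_i^{1-p_i/r}$, define
\[
T\vec f=\sum_{k=1}^I2^{-kmn/r}\varphi_k\prod_{i=1}^m\int f_ih_{i,k},\qquad
h_{i,k}=\Big(\frac{\sigma_i}{\sigma_i(D_{i,k})}\Big)^{1/r'}\chi_{D_{i,k}}.
\]
Since $\|h_{i,k}\|_{r'}=1$,
\begin{equation}\label{pt}
|T\vec f(x)|\lesssim(1+|x|)^{-mn/r}\prod_i\|f_i\|_r ,
\end{equation}
which gives (H1). In (H2), let $B$ have radius $R$. Some $y_i$ is at distance at least $2^{j_0-2}R$ from both $x$ and $x'$. So the $k$-th term of $K(x,\vec y)-K(x',\vec y)$ vanishes unless $2^k\gtrsim2^{j_0}R$. Its $L^{r'}$ norm is $O(|x-x'|^\eps2^{-km\delta})$, and summing over these $k$ gives (H2).

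For the unweighted norms, let $r\le q\le2r$, $u=q/m$ and $z_k=\prod_i\|f_i\|_{L^q(D_{i,k})}$. H\"older's inequality gives
\[
|T\vec f|\lesssim2^{-dn(1/r-1/q)}\sum_kz_k2^{-kn/u}\varphi_k,\qquad
\sum_kz_k^u\le J^{1/m}\prod_i\|f_i\|_q^u .
\]
The sum $\sum_kz_k2^{-kn/u}\varphi_k$ has $L^u$ norm $O(\varrho^{\eps+n/u}\|z\|_{\ell^u})$. For type (II) this holds because the supports are disjoint. For type (I), integrate over dyadic annuli and use that convolution with a geometrically decaying sequence is bounded on $\ell^u$. Therefore
\begin{equation}\label{unw}
\|T\|_q\lesssim J^{1/r}\varrho^{m\delta}\big(\varrho^{-m}2^{-d}\big)^{n(1/r-1/q)}.
\end{equation}

For the weighted norm, test on $f_i=\sum_D\sigma_i(D)^{-1/p_i}\sigma_i^{1/r}\chi_D$, where $D$ runs over the distinct sets $D_{i,k}$. This is allowed by monotone convergence. Each summand has norm one in $L^{p_i}(w_i)$, so the product of the norms is $I^{1/p}J^{-1/p_1}$. Thus
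\begin{equation}\label{low}
\|T\|_{\vec w}\ge I^{-1/p}J^{1/p_1}\Big\|\sum_{k=1}^I\Theta_k\varphi_k\Big\|_{L^p(\nu)},\qquad
\Theta_k=2^{-kmn/r}\prod_{i=1}^m\sigma_i(D_{i,k})^{\rho_i}.
\end{equation}

\subsection{The weights}
Write $\osc_QU=\av U_Q/\operatorname*{ess\,inf}_QU$. For $0<\zeta\le n$ and any $y$ we have the standard bound $\osc_Q|\cdot-y|^{\zeta-n}\lesssim1/\zeta$. Call $Q$ \emph{small} if $\diam Q\le\frac1{10}\operatorname{dist}(Q,0)$, and \emph{large} otherwise. On a small cube $|x|$ is comparable to a constant, and such a cube meets at most one of the balls $\pm Y_k$. A large cube lies in $B(0,C\ell(Q))$.

Let $t\ge1$, $1\le\Gamma\le t^\kappa$ and $N=\lceil t^{r\kappa}\rceil$, so that $N^{p\rho_1}\approx t$.

\medskip
\noindent\textbf{Example 1. The lower bound $t$.}
Take bumps of type (I), $I=\lceil t\rceil$, $J=1$, $D_k=Y_k$, $d=0$ and $w_1=\dots=w_m=\nu=|x|^{n/I-n}$. Then $[\vec w]\le\sup_Q\osc_Q\nu\lesssim t$, and $\|T\|_q\lesssim1$ by \eqref{unw}. All the weights are comparable to constants on $Y_k$, so \eqref{rho} gives $\Theta_k\approx\nu(Y_k)^{-1/p}\approx1$. On $B(0,1)$ every $\varphi_k$ equals $1$, and $\nu(B(0,1))\approx I$. Hence \eqref{low} gives $\|T\|_{\vec w}\gtrsim t$.

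\medskip
\noindent\textbf{Example 2. The cases $\beta=1/p$ and $\beta=\theta\kappa$.}
Take bumps of type (II), $I=J$, $D_k=B(0,2^{-N})$ and $d=N$, with one of the two choices
\begin{equation}\label{choice}
J=\lceil\Gamma^r\rceil,\quad\varrho=1,\qquad\text{or}\qquad J=N,\quad\varrho^{m\delta}=\Gamma t^{-\kappa}.
\end{equation}
In both cases $J\le N$ and $\varrho\ge N^{-C}$. So \eqref{unw} gives, for some $c_3>0$,
\begin{equation}\label{decay}
\|T\|_q\lesssim\Gamma\,2^{-c_3N(q-r)},\qquad r\le q\le2r .
\end{equation}
Let $\zeta=1/\log(eN)$ and
\[
U_0=1+\zeta\sum_{k=1}^J\Big(\frac{2^{k-3}}{|x-2^k\mathbf e|}\Big)^{n-\zeta}\chi_{Y_k},\qquad U_1=|x|^{n/N-n}.
\]
Set $\sigma_1=U_1U_0^{-\rho_0/\rho_1}$ and $\sigma_i=1$ for $i\ge2$, so that $\nu=U_0U_1^{-\rho_1/\rho_0}$. Bounding the negative powers by their suprema, we get
\begin{equation}\label{osc}
[\vec w]\le\sup_Q\,(\osc_QU_0)(\osc_QU_1)^{p\rho_1}.
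\end{equation}
On small cubes $\osc_QU_0\lesssim1/\zeta$ and $\osc_QU_1\lesssim1$. On large cubes $\osc_QU_1\lesssim N$, and $\osc_QU_0\lesssim1$ because $U_0(Y_k)\approx2^{kn}$. Hence $[\vec w]\lesssim t$.

We have $\sigma_1(D_k)\approx N$, so $\Theta_k\approx N^{\rho_1}2^{-kn(\rho_0+\rho_1)}$. On $Y_k$, $k\le J$, we have $U_1\approx2^{-kn}$. Also $\varphi_k=\varrho^\eps$ on $B(2^k\mathbf e,2^{k-4}\varrho)$, and the $U_0$-measure of this ball is $\gtrsim2^{kn}\varrho^\zeta\gtrsim2^{kn}$. Thus $\|\varphi_k\|_{L^p(\nu)}\gtrsim\varrho^\eps2^{kn(\rho_0+\rho_1)}$, and \eqref{low} gives
\[
\|T\|_{\vec w}\gtrsim\varrho^\eps N^{\rho_1}J^{1/p_1}.
\]
By \eqref{kappa}, the two choices in \eqref{choice} yield $t^{1/p}\Gamma^{1-1/(p\kappa)}$ and $t^{\theta\kappa}\Gamma^{1-\theta}$, respectively.

\medskip
\noindent\textbf{Example 3. The case $\beta=1$, $m\ge2$.}
Take bumps of type (I), $J=\lceil\Gamma^r\rceil$, $H=\lceil t\Gamma^{-1/\kappa}\rceil$, $I=2HJ$ and $d=N$. For $lJ<k\le(l+1)J$ let $D_k=B(-2^{lJ}\mathbf e,2^{lJ-3-N})$. Then \eqref{decay} holds again. Put
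\[
U_0=|x|^{n/H-n},\qquad
U_1=|x|^{n/J-n}\Big(1+\frac JN\sum_{l=0}^{2H-1}\Big(\frac{2^{lJ-3}}{|x+2^{lJ}\mathbf e|}\Big)^{n-n/N}\chi_{-Y_{lJ}}\Big).
\]
Set $\sigma_1=U_1$, $\sigma_2=(U_0^{\rho_0}U_1^{\rho_1})^{-1/\rho_2}$ and $\sigma_i=1$ for $i\ge3$. Then $\nu=U_0$ and \eqref{osc} holds. Integration in polar coordinates gives, for $lJ<k\le(l+1)J$,
\[
U_1(-Y_{lJ})\approx U_1(D_k)\approx J2^{ln}\approx J\,U_1(Y_k).
\]
In particular $U_1(B(0,R))\lesssim JR^{n/J}$ for all $R>0$. So on large cubes $\osc_QU_1\lesssim J$ and $\osc_QU_0\lesssim H$. On small cubes $\osc_QU_0\lesssim1$, and $\osc_QU_1\lesssim N$ because $J\le N$. Hence $[\vec w]\lesssim\max(HJ^{p\rho_1},N^{p\rho_1})\lesssim t$.

All the weights are comparable to constants on $Y_k$. So \eqref{rho} gives $\Theta_k\approx J^{\rho_1}\nu(Y_k)^{-1/p}$, where $\nu(Y_k)\approx2^{kn/H}$. For $k\le I/2$, the terms with indices $k,\dots,k+H$ show that the sum in \eqref{low} is $\gtrsim H\Theta_k$ on $Y_k$. Therefore
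\[
\|T\|_{\vec w}\gtrsim HJ^{\rho_1+1/p_1}=HJ^{1/r}\ge t\,\Gamma^{1-1/\kappa}.
\]

\subsection{Conclusion}
Choosing the example with the largest lower bound proves (a). For (b), let $T_l$ and $\vec w_l$ be this example for $t=2^l$ and $\Gamma=t^{\tau\kappa}\le N^{\tau/r}$. By \eqref{decay}, or by $\|T_l\|_q\lesssim1$ in Example 1, the operators $T_l$ satisfy \eqref{growth} uniformly in $l$.

Put $T=\sum_{l\ge1}l^{-2m}T_l$. It satisfies \eqref{pt} and (H2) by the triangle inequality. It satisfies \eqref{growth} because $\|\cdot\|_{L^{q/m}}^{1/m}$ is subadditive. All the kernels are nonnegative, so $\|T\|_{\vec w_l}\gtrsim l^{-2m}2^{l\gamma(\tau)}$, while $[\vec w_l]\lesssim2^l$. This proves (b). \qed

\section{Applications}\label{s6}

\subsection{Linear operators for which \eqref{old} is attained}
Let $m=1$ and $p_0<p<p_0+1$, so that $\kappa=1/(p-p_0)>1$. Put $\Phi_T(t)=\sup_{[w]\le t}\|T\|_{L^p(w)\to L^p(w)}$.

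\begin{corollary}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)}. Then $\Phi_T(t)=o(t^\kappa)$ as $t\to\infty$ if and only if $\|T\|_q=o((q-p_0)^{-1/p_0})$ as $q\downarrow p_0$. Likewise, $\Phi_T(t)=O(t^\gamma)$ for some $\gamma<\kappa$ if and only if $\|T\|_q=O((q-p_0)^{-\tau/p_0})$ for some $\tau<1$.
\end{corollary}

\begin{proof}
The ``if'' parts follow from Theorem \ref{thC}. The converses come from the known argument of \cite{FP,LPR,FN}, which we recall. For $r<q<p$ and $f\ne0$, let $\|M\|$ be the norm of $M$ on $L^{q/r}$ and put
\[
\mathcal R=\sum_{k\ge0}(2\|M\|)^{-k}M^k(|f|^r),\qquad w=\mathcal R^{(q-p)/r}.
\]
Then $\mathcal R\ge|f|^r$, $\|\mathcal R\|_{q/r}\le2\|f\|_q^r$ and $[w]\le[\mathcal R]_{A_1}^{(p-q)/r}\lesssim(q-r)^{-1/(r\kappa)}$. Moreover $\|f\|_{L^p(w)}^p\le\|f\|_q^q$, and $\|Tf\|_q\le\|Tf\|_{L^p(w)}(\int\mathcal R^{q/r})^{1/q-1/p}$ by H\"older's inequality. Hence $\|T\|_q\le2\Phi_T\big(C(q-r)^{-1/(r\kappa)}\big)$, and both converses follow.
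\end{proof}

\subsection{Mixed $A_p$--$A_\infty$ bounds}
The method also refines the mixed bound that follows from \cite{HL}, which is the case $\Lambda=1$ below.

\begin{corollary}
Let $m=1$, let $T$ satisfy \textup{(H1)} and \textup{(H2)}, and let $p>p_0$ with $p_0/p\ne1-\theta$. For $w\in A_{p/p_0}$ put $N=[w^{-p_0/(p-p_0)}]_{A_\infty}$, $q=p_0(1+c_1/N)$ and $\Lambda=\min(1,N^{-1/p_0}\|T\|_q)$. Then
\[
\|T\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_{p/p_0}}^{1/p}\Big([w]_{A_\infty}^{1/p'}+N^{1/p}\Lambda^{\min(p_0/p,\,1-\theta)}\Big).
\]
\end{corollary}

\begin{proof}
Every finite sparse family is $CN^{1/r}$-thin, because the left side of \eqref{thin} is at most $2\int M(|f|^rv^{r/q})^{q/r}$. So the family $\Sp_j$ in Theorem \ref{thA} is $L_j$-thin with $L_j=CN^{1/r}\min(1,2^{j/(1-\theta)}\Lambda)$, and $L_j^{q-r}\lesssim1$. Apply Lemma \ref{L3} and sum over $j$ as in the proof of Theorem \ref{thC}.
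\end{proof}

\subsection{Calder\'on--Zygmund and H\"ormander kernels}
An $m$-linear Calder\'on--Zygmund operator with H\"older exponent $\eps$ satisfies (H1) and (H2) with $p_0=1$ and $\theta=mn/(mn+\eps)$. Thus Theorem \ref{thC} also refines the multilinear $A_{\vec P}$ theorem of \cite{LMS,CR}. If such an operator maps $L^1\times\dots\times L^1$ into $L^{1/m}$, the exponent $\max(1,\max_ip_i'/p)$ can be replaced by
\[
\max\Big(1,\ \frac1p,\ \frac{mn}{mn+\eps}\max_{1\le i\le m}\frac{p_i'}p\Big),
\]
with a logarithmic factor when $b=\theta\kappa$.

No power gain of this kind holds in the larger class of \cite{Li}. That class contains the operators of Theorem \ref{thD} for every $\eps\in(0,1]$, and $\gamma(0)\to\max(1,\kappa)$ as $\eps\downarrow0$.

\end{document}
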